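\documentclass[aps,pra,twocolumn]{revtex4-1}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\numberwithin{equation}{section}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{Complete Hamiltonian Tomography of Photonic Lattices from Two Ports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A two-port measurement on a photonic lattice is known to yield the Hamiltonian matrix element between the two probed sites. We prove that, for a lossy square lattice of any size, the same measurement generically determines \emph{every} matrix element. For almost all on-site energies, loss rates and tunneling amplitudes, no other tight-binding model with as few sites and bonds has the same spectra, apart from renaming and rephasing the unprobed sites. Any two sites may be probed, the bonds need not be known in advance, and with complex tunneling one port is never enough. Earlier schemes need ports on every site or along a whole edge. The result follows from a criterion for arbitrary networks, which also gives two ports for the honeycomb lattice, three for the triangular lattice, six for the graph of the Haldane model, and $d$ for the $d$-dimensional cubic lattice. When the loss is uniform or absent, $d+1$ ports suffice on a known cubic lattice. These are uniqueness theorems; they do not provide a fast algorithm or a size-independent tolerance to noise.
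\end{abstract}

\maketitle

\section{\label{sec:Intro}Introduction}

A synthetic photonic material is assembled one resonator at a time, and no two resonators or couplers come out alike. The resulting disorder has to be measured before it can be corrected or included in a model. The measurement has its own cost: each port needs a coupler and a feed line, and the interior of a large array may be out of reach. It therefore matters how many ports are really needed.

Ma \emph{et al.}~\cite{Ma} showed that $H_{ij}$ is a normalized frequency moment of the two-port spectrum $S_{ij}(\omega)$, so that access to every site gives the full Hamiltonian. A chain can be characterized from one end~\cite{BMN}. For a general known graph it suffices to probe an \emph{infecting}, or zero forcing, set of sites~\cite{BM,vW}. Saxena \emph{et al.}~\cite{Saxena} extended that method to complex tunneling and site-dependent loss, and the required boundary spectra have recently been measured on a $3\times3$ array~\cite{Tang}. An infecting set of the $L\times L$ square lattice has at least $L$ sites, because the uniform lattice has an $L$-fold degenerate level~\cite{BM}. The number of ports thus still grows with the lattice. A single probe is known to suffice generically for certain translation-invariant spin models~\cite{CCH}, where the number of unknowns does not grow. For small microwave filters, two-port data are known to leave several discrete solutions in general~\cite{Cameron}.

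Here we show that two ports determine a generic lossy square lattice of any size. We give a criterion for arbitrary networks that is met by every infecting set, and on common lattices also by sets of fixed size. Among these lattices is the graph of the Haldane model, for which Ref.~\cite{Saxena} expected even the whole boundary to be insufficient. The price is that our statements hold for almost every Hamiltonian, and that we have no explicit recursion like those of Refs.~\cite{BM,Saxena}.

Several ingredients have precedents. Vertex-disjoint paths control generic ranks in network identification~\cite{HGB}. Jacobians at weak coupling are a standard tool for inverse eigenvalue problems on graphs~\cite{MS}. The dependence of a spectrum on the diagonal of a matrix was studied in Ref.~\cite{Friedland}. Our use of an extra port in Appendix~\ref{app:Fixed} is modeled on vertex-redundancy arguments in rigidity theory~\cite{Tanigawa}.

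\section{\label{sec:Theory}Theory of Few-Port Spectroscopy}

\subsection{A Criterion for Arbitrary Linear Networks}

Consider a connected graph $G$ with site set $V$, bond set $E$ and $N=|V|$. As in Ref.~\cite{Ma}, the single-photon Hamiltonian is
\begin{equation}
H=\sum_l z_l|l\rangle\langle l|-\sum_{i\neq j}t_{ij}|i\rangle\langle j|\equiv D+A .
\end{equation}
Here $z_l=\omega_l+i\kappa_l/2$ combines the energy and loss rate of site $l$, and $t_{ij}=t_{ji}^*$ vanishes unless $ij\in E$. We call any such matrix a \emph{model}. We treat two classes in parallel: \emph{magnetic} models, with complex $t_{ij}$, and \emph{reciprocal} models, with real $t_{ij}$.

Couplers are attached to a set $P$ of $k$ sites, the ports, and their loss is included in $\kappa_p$. The other sites are \emph{hidden}. The spectra are $S_{pq}=\sqrt{\kappa_c^p\kappa_c^q}\,R_{pq}$, with the response
\begin{equation}
\label{eq:R}
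R(\omega)=\Pi\frac{1}{\omega-H}\Pi^T=\sum_{m\geq0}\frac{\Pi H^m\Pi^T}{\omega^{m+1}} ,
\end{equation}
where $\Pi$ restricts a vector to $P$. Since $\omega S_{pp}\to\kappa_c^p$ at large $\omega$, the spectra determine $R$. The formula of Ref.~\cite{Ma} extracts the term $m=1$. Renaming or rephasing hidden sites leaves $R$ unchanged, and we call models related in this way \emph{equivalent}.

Suppose the hidden sites have been put in some order. Let $W_v$ consist of the ports and the sites preceding $v$, and let $B_v$ be the set of neighbors of $v$ in $W_v$. We call the ordering \emph{linked} if, for every hidden $v$, the set $B_v$ is nonempty and its sites are joined to ports by $|B_v|$ vertex-disjoint paths inside $W_v$. A path may consist of a single site.

\begin{theorem}
\label{thm:main}
Suppose $(G,P)$ has a linked ordering. In either class, Lebesgue-almost every model $H$ on $G$ has the following property. Any model of that class with the same ports and response, on any graph with at most $N$ sites and at most $|E|$ bonds, is equivalent to $H$.
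\end{theorem}

A four-site chain probed at its second site shows the role of loss. The self-energy of the port has three poles, one from the short arm and two from the long arm. Without loss all three residues are positive. Any pole can then be assigned to the short arm, and three different chains fit the data. With generic losses only one residue is real, which removes the ambiguity.

The proof extends this observation in three steps. First, the data leave finitely many candidates, which depend holomorphically on the $z_l$. Second, a holomorphic tunneling matrix can stay Hermitian only if it is constant. Third, a constant tunneling matrix that fits the data for all $z_l$ must be the true one.

We begin by complexifying the parameters. Give each hidden site $v$ a parent in $B_v$. Let $\M_G$ be the space of complex matrices supported on the diagonal and on $E$ that are symmetric on the parent bonds (magnetic class) or on all bonds (reciprocal class). Then
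\begin{equation}
\label{eq:dim}
\dim\M_G=2|E|+k\quad\text{or}\quad N+|E| ,
\end{equation}
respectively. Every model on $G$ can be rephased to lie in $\M_G$. If $G'$ is any graph on $V$ in which every site is connected to a port, we define $\M_{G'}$ in the same way from a spanning forest rooted at the ports.

``Generic'' will mean outside the zero set of a nonzero polynomial. The Hermitian matrices in $\M_G$ are a real form of that space. A generic property therefore holds for almost every model, and this remains true if the $\kappa_l$ are fixed in advance.

Equality of the responses of two $N\times N$ matrices is equivalent to equality of the polynomial data
\begin{equation}
\Phi(H)=(\Pi H^m\Pi^T)_{m=1}^{2N},
\end{equation}
because their difference has a denominator of degree $2N$. For the same reason, a first-order variation has $\delta\Phi=0$ exactly when $\delta R=0$.

Let $R^W$ be the response of the principal submatrix $H_W$. For a hidden site $v$ write $W=W_v$, $B=B_v$ and $g=(\omega-H_W)^{-1}$. Let $b$ and $c^T$ be the column and row of $H$ that couple $v$ to $B$. A Schur complement gives
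\begin{equation}
\label{eq:schur}
R^{W\cup\{v\}}=R^W+\frac{g_{PB}\,b\,c^Tg_{BP}}{\omega-z_v-c^Tg_{BB}\,b}.
\end{equation}

\begin{lemma}
\label{lem:rank}
For a linked ordering and generic $H\in\M_G$:
(i) for each hidden $v$, the blocks $g_{PB}$ and $g_{BP}$ have rank $|B|$ for all but finitely many $\omega$;
(ii) the differential of $\Phi$ is injective.
\end{lemma}

\begin{proof}
Both claims say that certain minors do not vanish identically, so one example of each is enough.

For (i), set the tunneling to one on the disjoint paths and to zero elsewhere. The block of $g$ between $B$ and the ports at which these paths end is then diagonal, with nonzero entries.

For (ii), add the hidden sites in order. The claim holds on $P$, since $\Phi$ contains $H_P$. Suppose it holds on $W=W_v$, and choose $H_W$ satisfying both it and (i). Choose $z_v$ so that $g(z_v)$ is finite and both blocks have full rank there. Couple $v$ through $\epsilon b$ and $\epsilon c$, where $b$ and $c$ have the same nonzero entry at the parent. Vary the parameters by $(\delta H_W,\epsilon^{-2}\delta z,\epsilon^{-2}\delta b,\epsilon^{-2}\delta c)$. As $\epsilon\to0$, the variation of Eq.~\eqref{eq:schur} tends to
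\[
\delta R^W+g_{PB}\left[\frac{\delta b\,c^T+b\,\delta c^T}{\omega-z_v}+\frac{\delta z\,b\,c^T}{(\omega-z_v)^2}\right]g_{BP}.
\]
Suppose this vanishes. The first term is regular at $z_v$, so the double pole gives $\delta z=0$. The simple pole then gives $\delta b\,c^T+b\,\delta c^T=0$, that is, $\delta b=\mu b$ and $\delta c=-\mu c$. Symmetry on the parent bond forces $\mu=0$. Finally $\delta R^W=0$, so $\delta H_W=0$. The limiting linear map is injective, and hence so is the differential for small $\epsilon\neq0$.
\end{proof}

Next we need the response at large detunings. Fix a port $p$ and a Hermitian $A$ whose graph is connected. Let $\ell_v$ be the distance from $p$ to $v$. For a shortest path $\gamma$ from $p$ to $v$, let $A_\gamma$ be the product of the entries of $A$ along it. Given distinct real numbers $\xi_u$, put $s_u=1/(\xi_v-\xi_u)$ and define
\begin{equation}
F_v=\sum_\gamma A_\gamma\prod_{u\in\gamma\setminus\{v\}}s_u ,\qquad w_v=\sum_\gamma|A_\gamma|^2 ,
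\end{equation}
with $F_p=w_p=1$.

\begin{lemma}
\label{lem:detune}
Let $z_u=\lambda\xi_u+O(1)$ with $\lambda\to+\infty$. Then $A+D$ has simple eigenvalues $E_v=z_v+O(1/\lambda)$, and the residue of $R_{pp}$ at $E_v$ is
\begin{equation}
\label{eq:res}
\lambda^{-2\ell_v}\left(|F_v|^2+o(1)\right).
\end{equation}
As a function of $\xi$, $|F_v|^2$ is not identically zero, and it determines $w_v$.
\end{lemma}

\begin{proof}
Gershgorin's theorem gives one eigenvalue $E_v=z_v+O(1)$ for each $v$. Normalize its right eigenvector by $\psi_v=1$. For $u\neq v$, iterate $\psi_u=(E_v-z_u)^{-1}(A\psi)_u$. The resulting sum over walks converges for large $\lambda$, and a walk of length $m$ contributes $O(\lambda^{-m})$. Hence $\psi_p=\lambda^{-\ell_v}(F_v+o(1))$ and $E_v-z_v=(A\psi)_v=O(1/\lambda)$. The left eigenvector has $F_v^*$ in place of $F_v$, and the product of the two eigenvectors is $1+O(\lambda^{-2})$. This proves Eq.~\eqref{eq:res}.

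A shortest path from $p$ is determined by its set of sites. Different $\gamma$ thus give different multilinear monomials in the independent variables $s_u$. It follows that $F_v\not\equiv0$, and that $w_v$ is the sum of the coefficients of those monomials in $|F_v|^2$ that are perfect squares.
\end{proof}

Two consequences will be used. First, for each such $A$ and generic $D$, the spectrum $R_{pp}$ has $N$ simple poles. The same is therefore true for generic $H\in\M_G$. Second, the $w_v$ are distinct polynomials in the $|t_{ij}|^2$, so their values are distinct for almost every $A$.

\begin{lemma}
\label{lem:rigid}
Let $A$ be Hermitian with graph $G$ and distinct $w_v$, and let Lemma~\ref{lem:rank}(i) hold for $A+D$ with generic $D$. Let $A'$ be a fixed Hermitian matrix on $V$ with zero diagonal. Suppose that for every $D$ in an open subset of $\C^N$, some $A'+D'$ has the response of $A+D$. Then, for generic $D$, every such $A'+D'$ is equivalent to $A+D$.
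\end{lemma}

\begin{proof}
For generic $D$ the spectrum $R_{pp}$ has $N$ poles. So the graph of $A'$ is connected, and equal responses imply equal characteristic polynomials. Let $Z$ be the algebraic set of pairs $(D,D')$ for which both the responses and the characteristic polynomials agree.

\emph{(a) Finitely many solutions.} A connected cluster of $m$ Gershgorin discs contains $m$ eigenvalues. Hence there is a constant $C=C(A,A')$ such that every point of $Z$ satisfies
\begin{equation}
\label{eq:gersh}
|z'_{\sigma(v)}-z_v|\leq C\quad\text{for all }v
\end{equation}
for some permutation $\sigma$. The fibers of $Z$ over $D$ are thus bounded algebraic sets, and so are finite. The projection of $Z$ contains an open set. Therefore the fiber over a generic $D$ has a fixed number $r\geq1$ of points.

\emph{(b) Exactly one solution.} Take $D=\lambda\xi$ with $\xi$ real and generic. For all large $\lambda$ the fiber has $r$ points. Suppose $\sigma$ occurs in Eq.~\eqref{eq:gersh} for arbitrarily large $\lambda$. Apply Lemma~\ref{lem:detune} to both matrices, with $\xi'_{\sigma(v)}=\xi_v$. The leading coefficients are nonzero, so equality of the residues gives
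\[
|F_v|^2=|F'_{\sigma(v)}|^2\quad\text{for all }v .
\]
There are finitely many permutations, so we may assume $\xi$ was chosen such that each of these equations holds at $\xi$ only if it holds identically. Then $w_v=w'_{\sigma(v)}$ for all $v$. As the $w_v$ are distinct, this singles out one $\sigma$, independent of $\xi$.

For large $\lambda$, all $r$ solutions therefore lie in the one polydisc \eqref{eq:gersh}. On the concentric polydisc of radius $C+1$, the labeled eigenvalues of $A'+D'$ are holomorphic and differ from the entries of $D'$ by $O(1/\lambda)$. By Cauchy's estimate, the map from $D'$ to these eigenvalues has derivative $1+O(1/\lambda)$ on the smaller polydisc. It is thus injective there, and $r=1$.

\emph{(c) The diagonals agree.} Since $r=1$, $D'$ is a rational function of $D$. By Eq.~\eqref{eq:gersh} it is locally bounded and grows at most linearly, so it is affine. Along the rays $\lambda\xi$, Lemma~\ref{lem:detune} gives $z'_{\sigma(v)}-z_v=O(1/\lambda)$. Hence $z'_{\sigma(v)}=z_v$ identically. The term $m=1$ of Eq.~\eqref{eq:R} shows that $\sigma$ fixes the ports. After renaming hidden sites, $A+D$ and $A'+D$ have the same response and characteristic polynomial for all $D$.

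\emph{(d) The tunnelings agree.} The coefficient of $\prod_{u\neq i,j}z_u$ in $\det(A+D)$ is $-|A_{ij}|^2$. So $A'$ also has graph $G$. Sending $z_u\to\infty$ for all $u$ outside a set $W\supseteq P$ shows that the responses $R^W$ agree as well. In particular $A'_P=A_P$.

Suppose that $A'_{W_v}=A_{W_v}$ after rephasing. In Eq.~\eqref{eq:schur} we now have $c^T=b^\dagger$, and the terms of order $1/z_v$ give
\[
g_{PB}\,(bb^\dagger-b'b'^\dagger)\,g_{BP}=0 .
\]
By Lemma~\ref{lem:rank}(i), $bb^\dagger=b'b'^\dagger$. Thus $b'=e^{i\theta}b$, and rephasing $v$ completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A generic response has $N$ poles. A competing model must then have exactly $N$ sites, each connected to a port. Only finitely many graphs $G'$ are possible, and we treat them one at a time. We may rephase the competitor to lie in $\M_{G'}$. By Eq.~\eqref{eq:dim}, $\dim\M_{G'}\leq\dim\M_G$.

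Let $X$ and $X'$ be the Zariski closures of $\Phi(\M_G)$ and $\Phi(\M_{G'})$. Both are irreducible, and $\dim X=\dim\M_G$ by Lemma~\ref{lem:rank}. If $X\not\subseteq X'$, a generic $H$ has no competitor in $\M_{G'}$. Otherwise $X=X'$ and $\dim\M_{G'}=\dim X$. A dominant polynomial map between irreducible complex varieties of equal dimension is a finite unramified covering over a dense Zariski-open set~\cite{Mumford}. We conclude:
\begin{quote}
$(\ast)$ Near a generic $H\in\M_G$, all matrices in $\M_{G'}$ with the response of $H$ are given by finitely many holomorphic functions of $H$.
\end{quote}

For almost every Hermitian $A$, the hypotheses on $A$ in Lemma~\ref{lem:rigid} hold, and $(\ast)$ applies at $A+D$ for generic $D$. Fix such an $A$. Cover these $D$ by countably many balls, on each of which the solutions are finitely many holomorphic branches $A'(D)+D'(D)$.

A branch is a model only where $A'(D)$ is Hermitian. This is a real-analytic condition, so it holds either on a null set or on the whole ball. In the first case we discard the null set. In the second, both $A'_{ij}$ and its complex conjugate $A'_{ji}$ are holomorphic in $D$, so $A'$ is constant. Lemma~\ref{lem:rigid} then shows that the branch is equivalent to $A+D$ for almost every $D$ in the ball.

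The set of models that have an inequivalent competitor is semialgebraic, hence measurable. By Fubini's theorem it is null.
\end{proof}

\subsection{Port Counts and Finite Measurements}

It remains to find small port sets with linked orderings. Appendix~\ref{app:Order} proves the following.

\begin{theorem}
\label{thm:lattices}
A linked ordering exists, and Theorem~\ref{thm:main} applies, in each of these cases:
\begin{enumerate}
\item any infecting set of any connected graph;
\item any two sites of an $L\times M$ square lattice, $L,M\geq2$;
\item two adjacent sites of a corner hexagon in a parallelogram of honeycomb cells;
\item three consecutive edge sites, starting at an obtuse corner, of a parallelogram of the triangular lattice with at least three rows;
\item six consecutive edge sites of a parallelogram of the Haldane graph (the honeycomb lattice with first- and second-neighbor bonds) with at least three rows of cells;
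\item the $d$ neighbors of a corner of a $d$-dimensional cubic lattice with all sides at least two.
\end{enumerate}
\end{theorem}

In the magnetic class, the count of two in cases 2 and 3 is optimal. With one port, $H^T$ has the same response as $H$ but opposite fluxes. If $G$ contains a cycle, the two are inequivalent for almost every $H$, since the $z_l$ are distinct and the flux is neither $0$ nor $\pi$.

Case 6 is optimal to within a factor of two. A generic response has $N$ poles with rank-one residues, so it is described by $2kN$ complex numbers. Magnetic models have $N+2|E|+k$ real parameters up to rephasing. Generic uniqueness therefore requires $4kN\geq N+2|E|+k$. A cube of side $L$ has $|E|=dN(1-1/L)$, which gives $k>d/2$ for $L\geq2d$.

Theorem~\ref{thm:main} relies on the losses being generic, so it says nothing about lossless or uniformly lossy lattices. These are covered by the next result, whose second part is proved in Appendix~\ref{app:Fixed}.

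\begin{theorem}
\label{thm:fixed}
Fix arbitrary loss rates $\kappa_l$, possibly all zero. In either class, the following hold for almost every choice of energies and tunnelings.

(a) Given a linked ordering, only finitely many inequivalent models of that class with at most $N$ sites and $|E|$ bonds have the response of $H$.

(b) In case 6 with $d\geq2$, add a port at the opposite corner. Then every model of that class on the same graph with the response of $H$ is equivalent to $H$.
\end{theorem}

The competitors here may have any losses. Part (a) is immediate from $(\ast)$. For Hermitian $H$ the count above becomes $2kN\geq2|E|+k$, which forces $k\geq d$ when $L\geq d$. So in the lossless magnetic class, part (b) is within one port of optimal. In particular, three ports replace the $L$ of Refs.~\cite{BM,Saxena} on a generic square lattice, whatever its losses.

Three practical points follow.
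\begin{enumerate}
\item \emph{Three spectra suffice for two ports.} The residues $\rho$ at each pole form a rank-one matrix, with $\rho_{ii}\rho_{jj}\neq0$ generically. Hence $\rho_{ji}=\rho_{ii}\rho_{jj}/\rho_{ij}$ for $H$ and for any competitor. The spectra $S_{ii}$, $S_{jj}$ and $S_{ij}$, from which Ref.~\cite{Ma} obtains the block of $H$ on sites $i$ and $j$, thus determine the whole square lattice.

\item \emph{Finitely many frequencies suffice.} The difference between corresponding spectra of two models with at most $N$ sites has a numerator of degree below $2N$. Agreement at any $2N$ distinct frequencies, away from the poles, therefore implies agreement everywhere. The square lattice is fixed by $6N$ complex numbers, taken in any frequency window and with no tails to subtract.

\item \emph{Small errors in the data give proportionally small errors in $H$.} This is proved in Appendix~\ref{app:Noise}. The constant depends on $H$, and at fixed loss it must grow exponentially with the distance from the ports. Probing each site directly, as in Ref.~\cite{Ma}, does not suffer from this.
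\end{enumerate}

When the graph is known, the only renamings left are its symmetries that fix the ports. On the square lattice, probing a corner and one of its neighbors removes them all.

\section{\label{sec:Outlook}Outlook}

We have shown that, on the common photonic lattices, the number of ports needed to determine a generic tight-binding Hamiltonian does not grow with the lattice. For lossy square and honeycomb lattices with flux it is exactly two. Band projectors and real-space Chern numbers are then determined too, since they can be computed from $H$. We leave three questions open: whether the reconstruction can be done in polynomial time, whether a given nongeneric design such as a uniform lattice is identifiable, and whether two well-placed ports give uniqueness on the square lattice without loss.

\appendix

\section{\label{app:Order}Linked Orderings of Common Lattices}

\emph{Case 1.} In the infection process, an infected site with exactly one uninfected neighbor infects that neighbor. Order the sites by infection, one at a time. The infections form disjoint chains that start at the ports. A site that has already infected another has no uninfected neighbor. So $B_v$ consists of current ends of chains, and those chains are the required paths.

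\emph{Cases 2 and 3.} Call $W\supseteq P$ \emph{anchored} if, after any one site is deleted, each remaining site is connected within $W$ to a remaining port. By Menger's theorem, any two sites of an anchored set are joined to the two ports by disjoint paths. The set $P$ itself is anchored.

An \emph{ear} is a path $x,v_1,\dots,v_m,y$ with $m\geq1$ and distinct ends $x,y\in W$, whose new sites $v_i$ have no other bonds to $W$ or to each other. Add the $v_i$ in order. Each has one earlier neighbor, except the last, whose two earlier neighbors are joined to the ports through $x$ and $y$. The enlarged set is again anchored, because after one deletion every remaining new site still reaches $x$ or $y$. Any graph built from $P$ by ears thus has a linked ordering.

On the square lattice, first join the ports by a straight or L-shaped shortest path, unless they are adjacent. Fill its bounding rectangle row by row, starting at the bend. Each new site is an ear. Then enlarge the rectangle one line at a time, always along a side with at least two sites. The first two sites of the new line form an ear, and so does each further site.

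On the honeycomb lattice, the other four sites of the corner hexagon form an ear. Add the remaining hexagons row by row. Each meets the earlier ones in a path of one, two or three bonds, and contributes an ear with four, three or two new sites.

\emph{Case 4.} Label the sites by $(x,y)$ with $0\leq x<L$ and $0\leq y<M$. The bonds run along $(1,0)$, $(0,1)$ and $(1,1)$, and the ports are $(0,0)$, $(0,1)$ and $(0,2)$.

First add the strip $y\leq2$ in columns of increasing $x$, each from top to bottom. The earlier neighbors of $(x,y)$ are among $(x,y+1)$, $(x-1,y)$ and $(x-1,y-1)$. They lie in distinct rows, and we route them left along those rows.

Then add the other rows in increasing $y$, each from right to left. The earlier neighbors are now among $(x+1,y)$, $(x,y-1)$ and $(x-1,y-1)$, in distinct columns. Route them straight down. The leftmost turns left in row 2, the next in row 1, and the last in row 0. These nested paths are disjoint.

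\emph{Case 5.} Take two copies $\alpha$ and $\beta$ of the lattice of case 4, and bond $\beta(x,y)$ to $\alpha(x,y)$, $\alpha(x-1,y)$ and $\alpha(x,y+1)$. This is the Haldane graph. The six ports of the two copies are consecutive on the zigzag edge $x=0$. Order each copy as before, and interleave them as follows.

In the strip, add each column of $\beta$ just before that of $\alpha$. The earlier neighbors in the other copy are $\alpha(x-1,y)$ for $\beta(x,y)$, and $\beta(x,y)$ and $\beta(x,y-1)$ for $\alpha(x,y)$. The latter two are in distinct rows.

Above the strip, add each row of $\alpha$ just before that of $\beta$. The earlier neighbors in the other copy are $\beta(x,y-1)$ for $\alpha(x,y)$, and $\alpha(x,y)$ and $\alpha(x-1,y)$ for $\beta(x,y)$. The latter two are in distinct columns.

The routing of case 4 therefore works separately in each copy.

\emph{Case 6.} Put the corner at the origin, so that the ports are the unit vectors $e_i$. Add the origin, whose neighbors are all ports. Then add the other sites $x$ in order of increasing $|x|=\sum_ix_i$, so that $B_x=\{x-e_i:x_i>0\}$.

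Arrange the indices with $x_i>0$ in a cycle. For each such $i$, start at $e_i$ and raise the coordinates to their values in $x$ one after another, in cyclic order beginning with $i$. Stop one step short of $x$. These paths end at distinct sites of $B_x$.

They are disjoint because any site on path $i$ determines $i$. If one of these coordinates is still zero, the nonzero ones form an arc of the cycle that begins at $i$. If none is zero, the only unfinished coordinate is the one preceding $i$.

\section{\label{app:Fixed}Special Case of Prescribed Losses}

Here we prove Theorem~\ref{thm:fixed}(b). We use the state-space isomorphism theorem~\cite{Kailath} in the following form. If two $N\times N$ matrices have the same response, and it has $N$ distinct poles, then $H'=UHU^{-1}$ for a unique $U$ with $U\Pi^T=\Pi^T$ and $\Pi U=\Pi$.

Split the lattice into layers $\Lambda_m=\{x:|x|=m\}$ for $0\leq m\leq n$, and let $V_m=\Lambda_0\cup\dots\cup\Lambda_m$. The ports are $\Lambda_1$ and the single site $\Lambda_n$. Bonds join only consecutive layers. We show by downward induction on $m$ that
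\begin{equation}
U=U_m\oplus U_{\Lambda_{m+1}}\oplus\dots\oplus U_{\Lambda_n},
\end{equation}
where $U_m$ acts on $V_m$. This holds for $m=n-1$ because $\Lambda_n$ is a port.

Assume it for some $m\geq1$. Then $H'_{V_m}=U_mH_{V_m}U_m^{-1}$ has the same response at the ports $\Lambda_1$ as $H_{V_m}$. The ordering of case 6 restricts to a linked ordering of $V_m$. By Theorem~\ref{thm:fixed}(a) and the uniqueness of the similarity, $U_m$ belongs to a finite list, up to diagonal phases on the left. This list depends \emph{only on $H_{V_m}$}.

For $y\in\Lambda_{m+1}$, let $h_y\in\C^{B_y}$ be the column of $H$ coupling $y$ to $V_m$. In $H'$, as in $H$, the layer $\Lambda_{m+1}$ couples to $V_m$ only through $\Lambda_m$. The two off-diagonal blocks of $H'=UHU^{-1}$ therefore give
\begin{equation}
U_mh_y\in\C^{\Lambda_m},\qquad (U_m^{-1})^\dagger h_y\in\C^{\Lambda_m}.
\end{equation}
For each matrix on the list, these conditions define a subspace of $\C^{B_y}$, unaffected by the phases. The entries of $h_y$ are parameters independent of $H_{V_m}$. Almost every $h_y$, real or complex, thus avoids all the proper subspaces that arise.

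So the conditions hold on the whole of $\C^{B_y}$. The sets $B_y$ cover $\Lambda_m$, and hence both $U_m$ and $(U_m^{-1})^\dagger$ preserve $\C^{\Lambda_m}$. This means that $U_m$ splits as $U_{m-1}\oplus U_{\Lambda_m}$, which completes the induction.

Within a layer, $H$ and $H'$ are diagonal, and the entries of $H$ are distinct for almost every choice of energies. Each $U_{\Lambda_m}$ is therefore a permutation times a diagonal matrix. Both tunneling matrices are Hermitian, so the diagonal factors have equal modulus across every bond. They equal one at the ports and $G$ is connected, so they are phases. Thus $H'$ is equivalent to $H$.

\section{\label{app:Noise}Sensitivity to Measurement Errors}

Let $H$ be a model covered by Theorem~\ref{thm:main}, generic in the sense of Lemmas~\ref{lem:rank} and~\ref{lem:detune}, with all $t_{ij}$ on $E$ nonzero and all $\kappa_l>0$. Fix $2N$ distinct real frequencies. Consider models of the same class with at most $N$ sites and $|E|$ bonds and with nonnegative losses. We claim there are $K,\eta_0>0$ such that any such model matching $R$ at these frequencies to within $\eta\leq\eta_0$ lies within $K\eta$ of a model equivalent to $H$.

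Take a sequence of such models with $\eta\to0$. Write each $R_{pp}$ as $\nu/\chi$, with $\chi$ proportional to the characteristic polynomial and the pair $(\nu,\chi)$ scaled to unit norm. Let $\nu_0/\chi_0$ be the true spectrum. Any limit pair satisfies $\nu\chi_0=\nu_0\chi$ at $2N$ points, and hence identically. Since $\nu_0$ and $\chi_0$ are coprime and $\deg\chi_0=N$, the limit is proportional to $(\nu_0,\chi_0)$. So the models $H'$ eventually have $N$ sites, and their characteristic polynomials converge to that of $H$.

Now $\mathrm{Im}\,\mathrm{tr}H'=\sum_l\kappa'_l/2$ bounds the losses, and
\[
\mathrm{Re}\,\mathrm{tr}H'^2=\sum_l\omega_l'^2+\sum_{i\neq j}|t'_{ij}|^2-\sum_l\kappa_l'^2/4
\]
bounds the other parameters. Every limit point has the response of $H$, and is equivalent to $H$ by Theorem~\ref{thm:main}.

A model close to $H$ with at most $|E|$ bonds has graph $G$, and can be rephased into $\M_G$. There the sampled response has an injective differential at $H$, by Lemma~\ref{lem:rank} and because $\delta R$ has numerators of degree below $2N$. Its local inverse is thus Lipschitz, which proves the claim.

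The constant $K$ cannot be uniform in size. Suppose all $\kappa_l\geq\kappa>0$ and $\sum_j|t_{ij}|\leq J$ for every $i$. Let $\ell(v)$ be the distance from $v$ to $P$. Following Combes and Thomas~\cite{CT}, conjugate $H$ by the diagonal matrix $(1+\kappa/4J)^{\pm\ell}$. This changes $H$ by at most $\kappa/4$ in norm, while $\|(\omega-H)^{-1}\|\leq2/\kappa$ for real $\omega$. The conjugated resolvent thus has norm at most $4/\kappa$, and
\begin{equation}
\left|\frac{\partial R_{pq}}{\partial\omega_v}\right|\leq\frac{16}{\kappa^2}\left(1+\frac{\kappa}{4J}\right)^{-2\ell(v)} .
\end{equation}
This bound applies to any port set, so it limits boundary schemes as well.

\end{document}
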